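\documentclass[amsmath,amssymb,prd]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\lc}[1]{\mathring{#1}}

\begin{document}

\title{Optimal boundary data in the generalized geometrical trinity of gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The teleparallel and symmetric teleparallel equivalents of general relativity have a well-defined Dirichlet problem without a Gibbons-Hawking-York (GHY) term. The generalized geometrical trinity provides such equivalents for higher-curvature actions, but it does not tell which boundary data and boundary terms they require. We determine both for generally covariant metric theories in any dimension, allowing arbitrary covariant derivatives of the curvature and Chern-Simons terms. A teleparallel equivalent that needs no boundary term when the fields and their first $m-1$ derivatives are fixed exists if and only if the field equations obey an explicit weight bound. For $m=1$ this bound selects Einstein's equations. For $m\geq2$ it holds exactly when the theory already has a curvature Lagrangian of order at most $m$, up to Chern-Simons terms. Hence general relativity is the only such theory whose differential order can be lowered by torsion or non-metricity. If a boundary term is allowed, the same data suffice if and only if the field equations have order at most $2m$, and we construct the required GHY term. Apart from the first criterion at $m=1$, the results extend to arbitrary tensor matter.
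\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

General relativity (GR) can be written in terms of the curvature of the Levi-Civita connection, or in terms of the torsion or non-metricity of a flat connection. These formulations make up the geometrical trinity of gravity~\cite{NY,BHK,GTG}. They share their field equations but behave differently at a boundary. The Einstein-Hilbert action contains second derivatives of the metric, so it needs the Gibbons-Hawking-York (GHY) term~\cite{York,GH} if only the metric is held fixed. The teleparallel and symmetric teleparallel actions, (S)TEGR for short, are of first order. Erdmenger, He\ss, Matthaiakakis and Meyer~\cite{EHMM} showed that they need no GHY term. The same authors constructed teleparallel equivalents of all actions built from the curvature two-form, which they called the generalized geometrical trinity.

This construction raises three questions. First, do the generalized actions share the advantage of (S)TEGR? It is argued in~\cite{EHMM} that they depend on first derivatives only. The known equivalents of Gauss-Bonnet and Lovelock gravity~\cite{KS,GV,BBC,ABTT}, however, contain derivatives of torsion or non-metricity. Since total derivatives may be added freely, these examples do not exclude a better choice.

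Second, the construction leaves boundary terms behind, whose analysis was deferred in~\cite{EHMM}. One would like to know when a boundary term is needed at all, and for which boundary data.

Third, effective actions contain covariant derivatives of the curvature, Chern-Simons terms and matter fields. None of these is covered by Lagrangians that are algebraic in the curvature.

In the present paper we address all three questions. We call an action \emph{$m$-Dirichlet} if its variational problem is well defined when the fields and their first $m-1$ derivatives are fixed on the boundary. For every $m$, we determine which theories have an $m$-Dirichlet teleparallel equivalent without a boundary term (Theorem~\ref{thm1}), and which have one with a boundary term (Theorem~\ref{thm2}). The answers are the same for torsion, for non-metricity and for both together. The statement of~\cite{EHMM} about (S)TEGR is the existence part of Theorem~\ref{thm1} for $m=1$. In particular, no other metric theory has a first-order teleparallel equivalent.

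The main step is a theorem on covariant order reduction: if a covariant Lagrangian is equivalent to a non-covariant one of order $m\geq2$, then it is equivalent to a covariant one of order at most $m$. Anderson~\cite{A84} proved that covariant variational field equations come from a covariant Lagrangian plus Chern-Simons terms, a statement that does not identify the lowest order. The weights that we use come from the work of Anderson and Duchamp on non-covariant Lagrangians~\cite{AD,AVB}; see also~\cite{Saunders}. The closest covariant result known to us is~\cite{third}. It reduces to second order every covariant Lagrangian whose field equations have order at most three. We treat field equations of any order and find the exact minimum.

GHY terms beyond GR are known for Lovelock gravity~\cite{Myers}, for $f(R)$ gravity under various boundary conditions~\cite{DH,SCGG}, and for wider classes by means of auxiliary fields~\cite{DSSY,TTEM,EHMM22}. Our construction needs no auxiliary fields. It is a covariant form of the reduction of order along one direction, which is discussed for general field theories by Racsk\'o~\cite{Racsko}.

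Section~\ref{sec2} introduces the geometry and the weights. Section~\ref{sec3} treats actions without a boundary term, and section~\ref{sec4} allows for one. We conclude in section~\ref{sec5}. Appendix~\ref{appA} proves the lemma on which the order reduction rests, and appendix~\ref{appB} adds matter.

\section{Geometric setup}\label{sec2}

Let $\M$ be an oriented manifold of dimension $n\geq2$, with a metric $g$ of any signature and volume form $\vol$. As in~\cite{EHMM}, a ring marks Levi-Civita quantities. Let $\omega$ be a flat connection on $\M$. The deformation one-form $A=\omega-\lc\omega$ is linear in the torsion $T$ and the non-metricity $Q$ of $\omega$, and flatness gives
\begin{equation}\label{split}
 \lc\Omega^\mu{}_\nu=-\lc D A^\mu{}_\nu-A^\mu{}_\rho\wedge A^\rho{}_\nu\,.
\end{equation}
We consider three teleparallel geometries: the metric one ($Q=0$), the symmetric one ($T=0$), and the general one, with no further condition. Locally $\omega$ has a parallel coframe $e^a$, and we take $g$ and $e^a$ as the fields. The coframe is orthonormal in the metric case and closed in the symmetric case. The form $A$ is of first order in the fields.

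\emph{Theories.} The order of a local expression is the order of the highest derivative of the fields in it. A covariant tensor of order at most $k$ is built from $g$, $\vol$ and $\lc R_{\mu\nu\rho\sigma},\dots,\lc\nabla^{k-2}\lc R_{\mu\nu\rho\sigma}$. It may be any smooth tensorial function of these, defined for all their values. By a theory we mean the field equations of an action
\begin{equation}\label{theory}
 \int_\M\big(\ell\,\vol+\mathrm{CS}_P(\lc\omega)\big)\,.
\end{equation}
Here $\ell$ is a covariant scalar of finite order. The Chern-Simons form $\mathrm{CS}_P$ belongs to an invariant polynomial $P$ of degree $q=(n+1)/2$, and it is present only for $n\equiv3$ mod $4$. For variations supported in the interior,
\begin{equation}\label{var}
 \delta S=\int_\M E^{\mu\nu}\delta g_{\mu\nu}\,\vol\,,
\end{equation}
where $E^{\mu\nu}$ is covariant and divergence-free.

A \emph{teleparallel equivalent} of the theory is an action, in one of the three geometries, that satisfies~\eqref{var} for such variations. Its Lagrangian is a smooth covariant function of $g$, $A$ and finitely many derivatives of $A$. A boundary term is the integral over $\partial\M$ of any local function of the fields of finite order. For $m\geq1$, the action is \emph{$m$-Dirichlet} if~\eqref{var} also holds for every compactly supported variation whose derivatives of orders $0,\dots,m-1$ vanish on $\partial\M$. We require this off shell and for every smooth non-null boundary.

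To prove necessary conditions we restrict the fields as follows. In a chart, and for $g$ near a given constant metric, we set $e^a=\dd x^a$ in the symmetric and general cases. In the metric case we choose an orthonormal coframe that is a smooth function of $g$, without derivatives. A teleparallel equivalent then becomes a functional of $g$ alone. We call its Lagrangian $L_0$. The Euler-Lagrange expression of $L_0$ is $\sqrt{|g|}\,E$, and the restricted action is $m$-Dirichlet if the original one is.

\emph{Weights.} We write $g_I=\partial_Ig$ for a multi-index $I$, suppressing tensor indices. Fix $s\geq1$ and give $g_I$ the weight $\max(|I|-s,0)$. A local function has \emph{$s$-weight at most $j$} if it is a polynomial in the $g_I$ with $|I|>s$, its coefficients are smooth in the remaining variables, and each monomial has total weight at most $j$. Thus $s$-weight zero means order at most $s$.

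The only part of the total derivative that raises the weight is
\begin{equation}
 \Delta_\mu=\sum_{|I|\geq s}g_{I\mu}\frac{\partial}{\partial g_I}\,,
\end{equation}
and it raises the weight by one. For $|I|\geq s$, the operator $\partial/\partial g_I$ lowers the weight by $|I|-s$. Suppose that $L$ has $s$-weight at most $j$, and let $\sigma$ be its part of weight $j$. Then the Euler-Lagrange expression $\sum_I(-\partial)_I\,\partial L/\partial g_I$ has $s$-weight at most $j+s$. Its part of weight $j+s$ is
\begin{equation}\label{topEL}
 \E(\sigma)=\sum_{|I|\geq s}(-\Delta)_I\frac{\partial\sigma}{\partial g_I}\,.
\end{equation}

\emph{Normal tensors.} Finally, we describe weights covariantly. Work at a point where $g=\eta$, and let $G=\mathrm{SO}(\eta)$. Let $W_r$ be the space of values of $\partial^rg$. It contains the pure gauge subspace $\Gamma_r$, formed by the values of $\partial^r\partial_{(\mu}\xi_{\nu)}$, and the subspace $N_r$ of values attained in normal coordinates. The normal tensor $\rho_r\in N_r$ is the value of $\partial^r g$ in normal coordinates.

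We use two classical facts~\cite{Epstein,Stredder,NS}. First, $W_r=N_r\oplus\Gamma_r$ for $r\geq1$, with $N_1=0$. Second, the covariant tensors of order at most $k$ are exactly the smooth $G$-equivariant functions of $\rho_2,\dots,\rho_k$. If $\pi_r$ is the projection onto $N_r$, then in arbitrary coordinates with $g=\eta$ at the point,
\begin{equation}\label{normal}
 \rho_r=\pi_r\partial^rg+(\text{products of two or more derivatives of $g$, of total order $r$})\,.
\end{equation}
For $r>s$ these products have $s$-weight less than $r-s$. Therefore a covariant tensor has $s$-weight at most $j$ if and only if it is a polynomial of weight at most $j$ in the $\rho_r$ with $r>s$, where $\rho_r$ has weight $r-s$.

For $s\geq2$ we define the \emph{leading part} of such a tensor. Take its part of weight $j$, and set the derivatives of order less than $s$ to their normal coordinate values $y=(\rho_2,\dots,\rho_{s-1})$. Then $\rho_s=\pi_s\partial^sg$, because the products in~\eqref{normal} depend only on $y$ and must vanish when $\partial^sg\in N_s$. So the leading part is a $G$-equivariant function of $y$ and of the $\pi_r\partial^rg$ with $r\geq s$. We call such functions \emph{gauge invariant}.

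Conversely, every equivariant gauge invariant function of weight $j$ is a leading part, as one sees by replacing $\pi_r\partial^rg$ with $\rho_r$. If the leading part vanishes, the tensor has $s$-weight at most $j-1$. Christoffel symbols have weight zero, so $\lc\nabla_\mu$ acts on leading parts as $\Delta_\mu$.

\section{Teleparallel actions without a boundary term}\label{sec3}

The derivation in this section has three parts. We construct $m$-Dirichlet actions, we derive a necessary condition on the field equations, and we show that this condition returns us to the cases constructed.

\emph{Construction.} Consider a teleparallel equivalent in the general geometry whose Lagrangian has order at most $m$. After integration by parts, the boundary term of its variation contains at most $m-1$ derivatives of the varied fields. The action is therefore $m$-Dirichlet, and so are its restrictions to the metric and symmetric geometries. This argument also covers null boundaries and corners.

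For $m=1$ we have the (S)TEGR Lagrangian of~\cite{EHMM},
\begin{equation}\label{tegr}
 -\frac1{2\kappa}\,\eta^{\mu\nu}\wedge A_{\mu\rho}\wedge A^\rho{}_\nu\,,\qquad \eta^{\mu\nu}=*(\theta^\mu\wedge\theta^\nu)\,,
\end{equation}
where $\theta^\mu$ is any coframe. By~\eqref{split} and $\lc D\eta^{\mu\nu}=0$, it differs from the Einstein-Hilbert Lagrangian by an exact form in all three geometries. A cosmological term may be added.

For $m\geq2$, suppose that $\ell$ has order at most $m$. Substituting~\eqref{split} turns it into a teleparallel Lagrangian of order at most $m$. We replace the Chern-Simons form by the transgression~\cite{CS} from $\omega$ to $\lc\omega$,
\begin{equation}\label{trans}
 L_P=-q\int_0^1P(A,\Omega_t,\dots,\Omega_t)\,\dd t\,,\qquad \Omega_t=-t\lc DA+(t^2-2t)A\wedge A\,,
\end{equation}
where $\Omega_t$ is the curvature of $\omega-tA$. This form is covariant and of second order. Since $\omega$ is flat, its variation is $qP(\delta\lc\omega,\lc\Omega,\dots,\lc\Omega)$ up to an exact form, the same as for $\mathrm{CS}_P$.

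\emph{A necessary condition.} Now take any $m$-Dirichlet teleparallel equivalent without a boundary term. Let $k$ be the order of $L_0$, and suppose that $k>m$. Choose the boundary $\zeta_\mu x^\mu=0$ with $\zeta$ non-null. The variation $\delta g=(\zeta_\mu x^\mu)^{k-1}v$ is admissible for every compactly supported $v$. After integration by parts, only the boundary term with $k-1$ normal derivatives on $\delta g$ survives. It is a non-zero multiple of
\begin{equation}
 \int_{\partial\M}v\cdot\sum_{|I|=k}\zeta_I\frac{\partial L_0}{\partial g_I}\,.
\end{equation}
The sum must thus vanish for all non-null $\zeta$. It is a polynomial in $\zeta$, so all its coefficients vanish, which contradicts the definition of $k$. Hence $L_0$ has order at most $m$, that is, $m$-weight zero. By the weight estimate of section~\ref{sec2},
\begin{equation}\label{bound}
 E^{\mu\nu}\ \text{has $m$-weight at most $m$}\,.
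\end{equation}

\emph{Covariant order reduction.} It remains to solve~\eqref{bound}. For $m=1$, it says that $E^{\mu\nu}$ is of second order and affine in the second derivatives. In normal coordinates it is then an equivariant affine function of the Riemann tensor, and so a constant linear combination of $\lc R^{\mu\nu}$, $\lc Rg^{\mu\nu}$ and $g^{\mu\nu}$. Terms with the volume form vanish by the symmetries of the Riemann tensor. Since $E^{\mu\nu}$ is divergence-free, it is a combination of the Einstein tensor and the metric. This is the classical argument of Vermeil, Weyl and Cartan~\cite{Cartan}.

For $m\geq2$ we need the following statement, which is proved in appendix~\ref{appA}.

\begin{lemma}
Let $s\geq2$ and $j\geq1$. Let $\sigma$ be a $G$-invariant, gauge invariant function, homogeneous of $s$-weight $j$, with $\E(\sigma)=0$. Then $\sigma=\Delta_\mu J^\mu$ for a $G$-equivariant, gauge invariant $J^\mu$ of $s$-weight $j-1$.
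\end{lemma}

Assume~\eqref{bound}. The Chern-Simons form has order two, so its contribution to $E$ obeys~\eqref{bound} separately and can be subtracted. We may thus take $L=\sqrt{|g|}\,\ell$. Let $k>m$ be its order, and put $s=k-1\geq m$.

We first show that $L$ has finite $s$-weight. By~\eqref{bound}, $E$ has order at most $2m<2k$. Its terms of order $2k$ therefore cancel,
\begin{equation}
 \sum_{|I|=|I'|=k}\frac{\partial^2L}{\partial g_I\,\partial g_{I'}}\,g_{II'}=0\,.
\end{equation}
Insert $g_{II'}=\zeta_I\zeta_{I'}v$ and contract with the symmetric tensor $v$. This shows that $L$ is affine along each direction $\zeta_Iv$ in $W_k$. These directions span $W_k$. In a basis chosen among them, $L$ is affine in each coordinate, and so it is a polynomial in $\partial^kg$.

Now suppose that $\ell$ has $s$-weight at most $j$ with $j\geq1$, and let $\sigma$ be its leading part. Since $s\geq m$, condition~\eqref{bound} implies that $E$ has $s$-weight at most $m<j+s$. Hence $\E(\sigma)=0$ by~\eqref{topEL}. The lemma gives $J^\mu$, which is the leading part of a covariant vector $V^\mu$ of $s$-weight at most $j-1$. Then
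\begin{equation}\label{reduce}
 \ell-\lc\nabla_\mu V^\mu
\end{equation}
is covariant, has the same field equations as $\ell$, and has $s$-weight at most $j-1$. After $j$ such steps we reach $s$-weight zero, which means order at most $k-1$. We repeat the whole argument until the order is at most $m$.

The three parts prove (c)$\Rightarrow$(a), (a)$\Rightarrow$(b) and (b)$\Rightarrow$(c) in our first main result.

\begin{theorem}\label{thm1}
Fix a theory~\eqref{theory}, an integer $m\geq1$ and any one of the three teleparallel geometries. The following are equivalent.
\begin{enumerate}
\item[(a)] The theory has an $m$-Dirichlet teleparallel equivalent without a boundary term.
\item[(b)] The tensor $E^{\mu\nu}$ has $m$-weight at most $m$.
\item[(c)] If $m=1$, then $E^{\mu\nu}$ is a constant linear combination of the Einstein tensor and $g^{\mu\nu}$. If $m\geq2$, then $\ell$ is a covariant divergence plus a covariant scalar of order at most $m$.
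\end{enumerate}
\end{theorem}

The proof shows that (a) is also equivalent to the existence of a teleparallel equivalent of order at most $m$. So for every theory other than GR, the substitution~\eqref{split} is optimal once $\ell$ has been reduced by~\eqref{reduce}. Moreover, the replacement $\lc\Omega\mapsto-A\wedge A$, derived in~\cite{EHMM} under the assumption that certain remainders vanish, produces a first-order Lagrangian. It can therefore give an equivalent theory only when the field equations are Einstein's.

\section{Generalization to actions with a boundary term}\label{sec4}

We now allow a local boundary term. We will find that the weight of the field equations is then irrelevant and that only their order matters.

\emph{A necessary condition.} Restrict an $m$-Dirichlet action as in section~\ref{sec2}, with the boundary at $x^1=0$. Let $E'$ be the linearization of $\sqrt{|g|}\,E$. Second variations commute, so~\eqref{var} implies
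\begin{equation}\label{sym}
 \int_\M\big(h_1\cdot E'h_2-h_2\cdot E'h_1\big)\,\dd^nx=0
\end{equation}
for all admissible variations $h_1$ and $h_2$. Interior variations show that $E'$ is formally self-adjoint, so the left-hand side is a boundary integral.

Suppose that $E$ has order $k>2m$. The principal symbol of $E'$ is a non-zero polynomial for some metric. We may therefore choose $\dd x^1$ non-null and such that the coefficient $c$ of $\partial_1^k$ in $E'$ is non-zero at a boundary point. Both $h_1=(x^1)^mv_1$ and $h_2=(x^1)^{k-1-m}v_2$ are admissible. Each boundary term in~\eqref{sym} has at most $k-1$ normal derivatives on $h_1$ and $h_2$ together. The only one that survives is
\begin{equation}
 \pm\, m!\,(k-1-m)!\int_{\partial\M}v_1\cdot c\,v_2\,.
\end{equation}
This is non-zero for suitable $v_1$ and $v_2$, in contradiction with~\eqref{sym}. Hence $E$ has order at most $2m$.

\emph{Construction of the GHY term.} Conversely, let $E$ have order at most $2m$, and assume first that there is no Chern-Simons term. Near $\partial\M$ we use Gaussian coordinates,
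\begin{equation}
 g=\varepsilon\,\dd r^2+\gamma_{ab}(r,x)\,\dd x^a\dd x^b\,,\qquad u_l=\partial_r^l\gamma\,,
\end{equation}
with $\varepsilon=\pm1$ and $r\geq0$ pointing inward. The density $\sqrt{|g|}\,\ell$ becomes a function $L_k$ of $u_0,\dots,u_k$ and their tangential derivatives, which is covariant on $\partial\M$. We write $\simeq$ for equality up to tangential divergences, and $\delta/\delta u_l$ for the tangential variational derivative. Then
\begin{equation}\label{radialEL}
 \sqrt{|\gamma|}\,E^{ab}=\sum_{l=0}^k(-\partial_r)^l\frac{\delta L_k}{\delta (u_l)_{ab}}\,.
\end{equation}

Let $k>m$ and put $a_k=\delta L_k/\delta u_k$. Since $2k-1>2m$, neither $u_{2k}$ nor $u_{2k-1}$ can occur in~\eqref{radialEL}. The terms with $u_{2k}$ are $(-1)^k$ times the linearization of $a_k$ in $u_k$, applied to $u_{2k}$. So $a_k$ does not depend on $u_k$, and scaling $u_k$ to zero gives
\begin{equation}
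 L_k\simeq a_k\cdot u_k+L_k|_{u_k=0}\,.
\end{equation}
Let $a_k'$ be the linearization of $a_k$ in $u_{k-1}$. The terms with $u_{2k-1}$ come from $l=k$ and $l=k-1$, and they add up to $(-1)^k(a_k'-a_k'^{\dagger})u_{2k-1}$. Thus $a_k'$ is self-adjoint. By the standard homotopy formula~\cite{AVB}, we then have $a_k=\delta B_k/\delta u_{k-1}$ with
\begin{equation}\label{Bk}
 B_k=\int_0^1u_{k-1}\cdot a_k(u_0,\dots,u_{k-2},t\,u_{k-1})\,\dd t\,.
\end{equation}
Because $k-1\geq1$, the metric $u_0$ is never scaled, and $B_k$ is well defined and covariant on $\partial\M$. Using $\partial_rB_k\simeq\sum_lu_{l+1}\cdot\delta B_k/\delta u_l$, we obtain
\begin{equation}\label{Lk}
 L_k\simeq\partial_rB_k+L_{k-1}\,,\qquad
 L_{k-1}=L_k|_{u_k=0}-\sum_{l=0}^{k-2}u_{l+1}\cdot\frac{\delta B_k}{\delta u_l}\,.
\end{equation}
The density $L_{k-1}$ is covariant on $\partial\M$, depends only on $u_0,\dots,u_{k-1}$, and has the same Euler-Lagrange expression as $L_k$. We iterate down to $L_m$ and define
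\begin{equation}\label{GHY}
 S_{\rm GHY}=\int_{\partial\M}\sum_{k>m}B_k\,\dd^{n-1}x\,.
\end{equation}

For variations of $\gamma$ in this collar, $\int\ell\,\vol+S_{\rm GHY}$ varies in the same way as $\int L_m$. Its boundary variation then involves only $\delta u_0,\dots,\delta u_{m-1}$.

A general admissible variation $h=O(r^m)$ reduces to this case. Solve
\begin{equation}
 2\varepsilon\,\partial_r\xi^r=-h_{rr}\,,\qquad \gamma_{ab}\,\partial_r\xi^b+\varepsilon\,\partial_a\xi^r=-h_{ra}\,,\qquad \xi|_{r=0}=0\,,
\end{equation}
and cut $\xi$ off away from the boundary. Then $\xi=O(r^{m+1})$, so $h+\mathcal L_\xi g$ is $O(r^m)$, and near $\partial\M$ it has only tangential components. It is therefore the sum of an admissible variation of $\gamma$ and an interior variation. Both sides of~\eqref{var} vanish on $\mathcal L_\xi g$: the action is invariant under diffeomorphisms that fix $\partial\M$ pointwise, and $E$ is divergence-free. Hence the action is $m$-Dirichlet. Substituting~\eqref{split} gives its teleparallel form.

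A Chern-Simons term contributes to $E$ at order at most three. For $m\geq2$ we therefore apply the construction to $\ell$ and add~\eqref{trans}, which needs no boundary term. For $m=1$ we use Lovelock's theorem~\cite{Lovelock}: a symmetric, divergence-free covariant tensor of order at most two is a linear combination of Lovelock tensors. The theory then has an action without a Chern-Simons term, and the construction applies to it. This establishes our second main result.

\begin{theorem}\label{thm2}
In each of the three teleparallel geometries, a theory~\eqref{theory} has an $m$-Dirichlet teleparallel equivalent with a local boundary term if and only if $E^{\mu\nu}$ has order at most $2m$. The boundary term may be taken to be~\eqref{GHY}.
\end{theorem}

As a check, take $\ell=\lc R/2\kappa$ and $m=1$. Then $a_2^{ab}=-\varepsilon\sqrt{|\gamma|}\,\gamma^{ab}/2\kappa$, and~\eqref{Bk} gives $B_2=\varepsilon\sqrt{|\gamma|}\,\lc K/\kappa$. Here $\lc K=-\frac12\gamma^{ab}\partial_r\gamma_{ab}$ is the outward mean curvature, so this is the usual GHY term.

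The two theorems turn the generalized trinity into the following procedure.
\begin{enumerate}
\item Compute $E^{\mu\nu}$. Let $m_0$ be the least $m\geq1$ for which~\eqref{bound} holds. Let $m_B$ be the least $m\geq1$ for which $E^{\mu\nu}$ has order at most $2m$. Then $m_B\leq m_0$.
\item If $m_0=1$, use~\eqref{tegr}. Otherwise reduce $\ell$ to order $m_0$ by~\eqref{reduce}, substitute~\eqref{split} and add~\eqref{trans}.
\item For $m\geq m_0$, this action is $m$-Dirichlet as it stands.
\item For $m_B\leq m<m_0$, every teleparallel equivalent needs a boundary term, and~\eqref{GHY} provides one. For $m<m_B$, no boundary term suffices.
\end{enumerate}

Table~\ref{tab} gives examples. Its first three rows exhaust the theories considered in~\cite{EHMM}. They follow from Theorem~\ref{thm1}, Theorem~\ref{thm2} and Lovelock's theorem. In particular, the Dirichlet problem of Gauss-Bonnet gravity in $n\geq5$ needs a boundary term in every teleparallel formulation.

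\begin{table}[h]
\begin{ruledtabular}
\begin{tabular}{lcc}
Theory & $m_0$ & $m_B$\\ \hline
GR with cosmological constant & 1 & 1\\
Any other Lovelock theory & 2 & 1\\
Any other theory with $\ell$ algebraic in the curvature, with or without $\mathrm{CS}_P$ & 2 & 2\\
$\ell=\lc R\,\Box\lc R$ & 3 & 3\\
$\ell=(\lc\nabla\lc R)^2\,\Box\lc R$ & 4 & 3
\end{tabular}
\end{ruledtabular}
\caption{\label{tab}The least $m$ for which an $m$-Dirichlet teleparallel equivalent exists, without ($m_0$) and with ($m_B$) a boundary term.}
\end{table}

In the last two rows, $\ell$ is a Lagrangian for the scalar $f=\lc R$. Let $\Phi$ be its variational derivative with respect to $f$. Then $E^{\mu\nu}=(\lc\nabla^\mu\lc\nabla^\nu-g^{\mu\nu}\Box)\Phi+\dots$, where the omitted terms have order at most four and $3$-weight at most two. For $\ell=f\Box f$ we have $\Phi=2\Box f$. So $E$ has order six, while $\ell$ is equivalent to the third-order Lagrangian $-(\lc\nabla f)^2$. For $\ell=(\lc\nabla f)^2\Box f$,
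\begin{equation}
 \Phi=2\big[\lc\nabla_\mu\lc\nabla_\nu f\,\lc\nabla^\mu\lc\nabla^\nu f-(\Box f)^2+\lc R^{\mu\nu}\lc\nabla_\mu f\,\lc\nabla_\nu f\big]\,.
\end{equation}
Now $E$ has order six and $3$-weight four, and $\ell$ has order four. The gap between $m_0$ and $m_B$ is thus not peculiar to Lovelock gravity.

\section{Conclusions and outlook}\label{sec5}

We have determined how many derivatives must be fixed on the boundary in the generalized geometrical trinity, both with and without a boundary term. The two numbers $m_0$ and $m_B$ can be read off from the field equations. They do not depend on the choice between torsion and non-metricity, and we have constructed actions that attain them. A GHY term is unavoidable precisely when $m_B\leq m<m_0$. The saving of one derivative in (S)TEGR has no counterpart in any other metric theory, however many derivatives of the curvature it contains.

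These statements concern a fixed field content and identical field equations. Auxiliary fields or field redefinitions with derivatives may lower the order, as in the scalar-tensor form of $f(R)$ gravity. The resulting system is then subject to appendix~\ref{appB}. We have also counted orders of derivatives rather than individual components, and we have not addressed well-posedness in the sense of partial differential equations.

Two extensions seem natural. One is to classify the gravity-matter systems that have a first-order teleparallel equivalent, where our lemma does not apply. The other is to find the analogue of~\eqref{GHY} for null boundaries when $m<m_0$.

\appendix

\section{Proof of the lemma}\label{appA}

The lemma is a weighted version of the invariant Poincar\'e lemmas of local BRST cohomology~\cite{BBH,Cnockaert}. The control of the weight is what we need here. We obtain it by a degree estimate of the kind used to bound the regularity of Tor modules in commutative algebra~\cite{EHU}. The argument below does not rely on the results of these works.

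Let $\A_j$ be the linear span of the components of all $G$-equivariant, gauge invariant tensor functions that are homogeneous of $s$-weight $j$. Put $\A=\bigoplus_{j\geq0}\A_j$. The operators $\Delta_\mu$ commute and map $\A_j$ to $\A_{j+1}$. The space $\A$ is a sum of finite-dimensional tensor representations of $G$, and these are completely reducible. It therefore suffices to find some $J^\mu\in\A_{j-1}$ with $\sigma=\Delta_\mu J^\mu$. Projecting onto the $G$-invariant part of $\R^n\otimes\A_{j-1}$ then makes $J^\mu$ equivariant.

\emph{Homology with coefficients.} Let $\mathcal S=\R[p_1,\dots,p_n]$ with $\deg p_\mu=1$. For a graded $\mathcal S$-module $X$, consider the complex
\begin{equation}
 C_i(X)=\Lambda^i\R^n\otimes\A\otimes X\,,\qquad
 (\partial u)^{\mu_2\dots\mu_i}=(\Delta_\mu+p_\mu)\,u^{\mu\mu_2\dots\mu_i}\,.
\end{equation}
The degree of an element is $i$ plus its weight plus its degree in $X$. The operator $\partial$ preserves this degree. We denote the homology by $H_i(X)$. The symbol $\R$ stands for the module in degree zero on which $p_\mu$ acts as zero, and $X_{\geq r}$ is the part of $X$ in degrees at least $r$. We use three facts.
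\begin{enumerate}
\item[(i)] For a submodule $X'\subset X$, the kernel of $H_i(X')\to H_i(X)$ is a quotient of $H_{i+1}(X/X')$. This is part of the long exact sequence.
\item[(ii)] If $X=\mathcal S\otimes X_0$ is free, then $H_i(X)=0$ for $i\geq1$, and $a\otimes p_Ix\mapsto(-\Delta)_Ia\otimes x$ identifies $H_0(X)$ with $\A\otimes X_0$. Indeed, $\exp(\Delta_\mu\,\partial/\partial p_\mu)$ conjugates $p_\mu$ into $p_\mu+\Delta_\mu$. This reduces the claim to the exactness of the Koszul complex of $\mathcal S$.
\item[(iii)] Suppose that $H_i(\R)$ vanishes in degrees above $i$. If $X$ is finite-dimensional and lies in degrees at most $b$, then $H_i(X)$ vanishes in degrees above $i+b$. To see this, filter $X$ by the $X_{\geq r}$. The successive quotients are sums of copies of $\R$, shifted by at most $b$.
\end{enumerate}

\emph{The gauge invariant module.} Let $F$ be the free module generated by symbols $h_{\mu\nu}=h_{\nu\mu}$ of degree zero. Identifying $p_Ih$ with $g_I$ makes $F_r$ the space of linear functions on $W_r$. Let $\Xi$ be the free module generated by symbols $\xi_\mu$ of degree $-1$. Define the module map
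\begin{equation}
 \tau:F\to\Xi\,,\qquad \tau(h_{\mu\nu})=p_\mu\xi_\nu+p_\nu\xi_\mu\,.
\end{equation}
Its kernel $M$ consists of the gauge invariant linear functions. The map $\tau$ is onto in degrees at least one, because
\begin{equation}\label{christoffel}
 2p_\mu p_\nu\xi_\rho=\tau(p_\mu h_{\nu\rho}+p_\nu h_{\mu\rho}-p_\rho h_{\mu\nu})\,.
\end{equation}

\emph{A homotopy.} Define $\delta:\A\to\A\otimes M_{\geq s}$ and $\iota:\A\otimes M_{\geq s}\to\A$ by
\begin{equation}
 \delta a=\sum_{|I|\geq s}\frac{\partial a}{\partial g_I}\otimes p_Ih\,,\qquad
 \iota(a\otimes w)=w\int_0^1a(y,t\,g_I)\,\dd t\,.
\end{equation}
In the integral, all $g_I$ with $|I|\geq s$ are scaled and $y$ is fixed. The map $\delta$ takes values in $\A\otimes M_{\geq s}$ because $a$ is gauge invariant. The chain rule gives
\begin{equation}
 \delta\Delta_\mu=(\Delta_\mu+p_\mu)\delta\,,\qquad
 \iota(\Delta_\mu+p_\mu)=\Delta_\mu\iota\,,\qquad
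 \iota\delta a=a-a(y,0)\,.
\end{equation}
Thus $\delta$ and $\iota$ are chain maps between $C(\R)$ and $C(M_{\geq s})$, of degrees $s$ and $-s$. On functions of positive weight, $\iota\delta$ is the identity.

\emph{The degree estimate.} Let $(\ast_i)$ be the statement that $H_i(\R)$ vanishes in degrees above $i$. It holds trivially for $i>n$. Fix $i\geq0$, and assume $(\ast_{i+1})$ and $(\ast_{i+2})$. We claim that
\begin{equation}\label{inj}
 H_i(M_{\geq s})\to H_i(F)\quad\text{is injective in degrees above $i+s$}\,.
\end{equation}
Factor this map through the inclusions $M_{\geq s}\subset M_{\geq1}\subset F_{\geq1}\subset F$. By (i), it is enough to show that $H_{i+1}$ of each quotient vanishes in these degrees.
\begin{itemize}
\item The first quotient is finite-dimensional and lies in degrees at most $s-1$. By (iii), its $H_{i+1}$ vanishes above $i+s$.
\item The second quotient is $\Xi_{\geq1}$, by~\eqref{christoffel}. By (i) and (ii), its $H_{i+1}$ is a quotient of $H_{i+2}(\Xi/\Xi_{\geq1})$. By (iii), this vanishes above $i+2$.
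\item The third quotient lies in degree zero. By (iii), its $H_{i+1}$ vanishes above $i+1$.
\end{itemize}
Since $s\geq2$, we have $i+2\leq i+s$, and~\eqref{inj} follows.

Now let $i\geq1$, and let $u\in C_i(\R)$ be a cycle of degree above $i$, that is, of positive weight. Then $\delta u$ is a cycle of degree above $i+s$. As $H_i(F)=0$, statement~\eqref{inj} gives $\delta u=\partial v$ with $v\in C_{i+1}(M_{\geq s})$. Hence $u=\iota\delta u=\partial\iota v$, which proves $(\ast_i)$. By descending induction, $(\ast_i)$ holds for all $i\geq1$. In particular, \eqref{inj} holds for $i=0$.

Finally, take $\sigma$ as in the lemma. The element $\delta\sigma$ has degree $j+s>s$. By (ii), its class in $H_0(F)$ is $\E(\sigma)=0$. So~\eqref{inj} gives $\delta\sigma=\partial v$ with $v\in C_1(M_{\geq s})$ of degree $j+s$. Therefore $\sigma=\Delta_\mu(\iota v)^\mu$ with $(\iota v)^\mu\in\A_{j-1}$. \hfill$\square$

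The assumption $s\geq2$ was needed for the second quotient, and it cannot be dropped. For $s=1$, the linearized Ricci scalar is a null Lagrangian of weight one, but the only gauge invariants of weight zero are constants. This is the exception that allows (S)TEGR to exist.

\section{Matter fields}\label{appB}

Let $\ell$ also depend smoothly and covariantly on finitely many tensor fields $\phi$ and their covariant derivatives. Now $E$ includes the matter equations, and the boundary data include $\phi$. Orders and weights count derivatives of $\phi$ in the same way as those of $g$. Then Theorem~\ref{thm1} holds for all $m\geq2$. Theorem~\ref{thm2} holds for all $m\geq2$, and also for $m=1$ if $P=0$. The proofs change in three places.

First, the normal tensors include the derivatives of $\phi$ in normal coordinates. The parameter $y$ includes those of order less than $s$, among them the value $\phi_0$ of $\phi$. Equation~\eqref{normal} keeps its form, but the linear term now depends on $\phi_0$. This is because a pure gauge change of $\partial^rg$ comes with the change $\partial^r(\partial\xi\cdot\phi_0)$ of $\partial^r\phi$, where $\partial\xi\cdot\phi_0$ is the part of the Lie derivative that acts on the indices. Gauge invariance refers to this combined change. With this understanding, the arguments of section~\ref{sec3} for $m\geq2$ apply unchanged.

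Second, in appendix~\ref{appA} the module $F$ gains generators of degree zero for $\phi$, which $\tau$ maps to $\partial\xi\cdot\phi_0$ with $\partial$ replaced by $p$. Thus $\tau$ depends on $y$. It still commutes with the differential, since $\Delta_\mu$ does not act on $y$. We define $C(M_{\geq r})$ as the kernel of $\tau:C(F_{\geq r})\to C(\Xi_{\geq r})$ for $r\geq1$. Equation~\eqref{christoffel} involves only the metric, so it gives a right inverse of $\tau$ in each degree $r\geq1$ that is independent of $y$. Hence $\tau$ remains onto in these degrees. Its kernel in each such degree is identified with a fixed tensor representation, equivariantly and polynomially in $\phi_0$. The filtration argument in (iii) and the three estimates leading to~\eqref{inj} therefore remain valid. The homotopy scales the derivatives of order at least $s$ of both $g$ and $\phi$.

Third, in section~\ref{sec4} we set $u_l=\partial_r^l(\gamma,\phi)$, with $\phi$ split into normal and tangential components. Since $\xi=O(r^{m+1})$, we have $\mathcal L_\xi\phi=O(r^m)$. The Noether identity replaces the vanishing divergence of $E^{\mu\nu}$, and the recursion~\eqref{Bk} and~\eqref{Lk} is the same.

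\end{document}
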